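# Gaps in the full homomorphism order: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fiala, Hubička and Long that the two graphs forming a gap in the full homomorphism order differ by one vertex. The proof consists of choosing a vertex of maximum degree in a suitable set. We also show that for relational structures of arity at most $r$, where $r\ge 2$, the difference is at most $r-1$, and that this bound is attained.

**Key words:** full homomorphism; homomorphism order; gap; point-determining graph

## 1 Introduction

Graphs in this note are finite and undirected, and may have loops. A *full homomorphism* from $G$ to $H$ is a mapping $f:V_G\to V_H$ such that $x$ and $y$ are adjacent exactly when $f(x)$ and $f(y)$ are. We write $G\le^F H$ if one exists. The relation $\le^F$ is a quasi-order, and a graph with the fewest vertices in its equivalence class is an *F-core*. Non-isomorphic F-cores $G\le^F H$ form an *F-gap* if, up to isomorphism, no third F-core lies between them.

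Our subject is the first main result of Long's report [8, Theorem 2.1.1], obtained jointly with Fiala and Hubička [5]. The later chapters of the report are independent of it and are not considered here.

**Theorem 1.1** ([5, 8]). *For every F-gap $(G,H)$ there is a vertex $v$ of $H$ such that $G$ is isomorphic to $H\setminus v$.*

F-cores are the point-determining graphs of Sumner [9], who proved that each such graph with at least two vertices stays point-determining after the deletion of some vertex. Hell and Hernández-Cruz [7] extended this to digraphs. Dualities for full homomorphisms are studied in [1, 4, 7], and related extension problems for twin-free graphs in [3].

Theorem 1.1 asks for more than Sumner's theorem, since a copy of $G$ has to survive the deletion. This copy cannot be prescribed: if $G$ is the middle edge of a path on four vertices, then deleting either end of the path leaves a graph that is not an F-core. The proof in [5, 8] therefore moves the copy step by step. It starts from a lemma on spanning trees of an auxiliary graph, builds two infinite sequences of vertices and two of copies of $G$ subject to five invariants, and analyses the first repetition. The 2026 version [6, Theorem 4.4] rests on the same spanning tree lemma.

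We consider instead the set of all vertices missed by *some* copy of $G$. This set has a closure property that takes one line to verify, and a vertex of maximum degree in it then finishes the proof. No auxiliary graph, sequence or induction is needed.

Section 2 proves the standard facts about F-cores, and Section 3 proves Theorem 1.1. Section 4, which is not needed for graphs, treats digraphs and other relational structures. No outside result is used.

## 2 F-cores have no twins

Two distinct vertices are *twins* if they have the same neighbourhood. A graph without twins is called *point-determining*. The following facts are well known (see [4]).

**Proposition 2.1.** *Let $G$ be a graph.*

1. *If $a$ and $b$ are twins in $G$, then $G\le^F G\setminus a$.*
2. *If $G$ has no twins, then every full homomorphism from $G$ is injective, and so is an isomorphism onto an induced subgraph.*
3. *$G$ is an F-core if and only if it has no twins.*

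*Proof.* (1) Send $a$ to $b$ and fix the other vertices. Every vertex has the same neighbourhood as its image, so this is a full homomorphism.

(2) Vertices with the same image under a full homomorphism have the same neighbourhood.

(3) By (1), a graph with twins is equivalent to a smaller graph. By (2), a graph without twins has no full homomorphism to a smaller graph. □

## 3 Main result: an F-gap adds one vertex

*Proof of Theorem 1.1.* Neighbourhoods and degrees are taken in $H$. Call a vertex $v$ of $H$ *spare* if $G\le^F H\setminus v$. Spare vertices exist, because $G$ is isomorphic to a proper induced subgraph of $H$. It suffices to find a spare $v$ such that $H\setminus v$ has no twins. Then $H\setminus v$ is an F-core between $G$ and $H$ that is smaller than $H$, so it is isomorphic to $G$.

Suppose that $H\setminus v$ has a pair of twins for every spare $v$. They are not twins in $H$, so we can name them $v^+$ and $v^-$ in such a way that

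$$N(v^+)=N(v^-)\cup\{v\},\qquad v\notin N(v^-). \tag{$*$}$$

Both are again spare, since Proposition 2.1(1) gives

$$G\ \le^F\ H\setminus v\ \le^F\ H\setminus\{v,v^\pm\}\ \le^F\ H\setminus v^\pm. \tag{$**$}$$

Choose a spare vertex $v$ of maximum degree and put $w=v^-$. We apply $(*)$ to both $v$ and $w$. The vertex $w^+$ is adjacent to $w=v^-$, and hence to $v^+$. As $v^+\ne w$, the vertex $w^-$ is adjacent to $v^+$ too. But $w^-$ is not adjacent to $w=v^-$. Thus

$$w^-\in N(v^+)\setminus N(v^-)=\{v\}.$$

The spare vertex $w^+$ therefore has degree $\deg w^-+1=\deg v+1$, contrary to the choice of $v$. □

Conversely, if $H$ and $H\setminus v$ are both F-cores, then they form an F-gap by Proposition 2.1(2). So the theorem describes all F-gaps.

**Remark 3.1.** The local steps above have precedents. Exchanging a vertex for its twin, and the reciprocity that gives $w^-=v$, both occur in the inductive step of [5, 8]. Reasoning with triples of the form $(*)$ goes back to the work on Sumner's theorem [9, 4, 7]. Our contribution is to work with the set of spare vertices: by $(**)$ an extremal argument can be run inside it, without keeping track of any copy of $G$.

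## 4 Gaps between relational structures

Fix a relational language $L$. We consider finite $L$-structures. The vertex set of $\mathbf B$ is $B$, and $\mathbf B[X]$ is the substructure induced on $X\subseteq B$. A mapping is *full* if it preserves both membership and non-membership of tuples in every relation. F-cores and F-gaps are defined as for graphs.

Theorem 1.1 is stated for arity at most two in [8, Theorem 2.5.1]. A ternary counterexample is given there, and the description of gaps in higher arity is left open. We prove the binary statement and determine how wide a gap can be in every arity.

**Theorem 4.1.** *Let $r\ge2$ and let all symbols of $L$ have arity at most $r$. If $(\mathbf A,\mathbf B)$ is an F-gap, then $\mathbf A$ is isomorphic to a structure obtained from $\mathbf B$ by deleting at most $r-1$ vertices. If $L$ has a symbol of arity $r$, the bound is attained.*

Write $a\equiv b$ in $\mathbf B$ if changing a single coordinate of a tuple from $a$ to $b$ never affects its membership in a relation. This is an equivalence relation, and distinct equivalent vertices are *twins*. Vertices with the same image under a full mapping are equivalent. A mapping that sends each vertex to an equivalent one is full, as we see by changing coordinates one at a time. Hence Proposition 2.1 holds for structures, with the same proof.

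For $r=2$ we replace degrees by the cycle count from Bondy's theorem on induced subsets [2]. This count is also used in [5, 6, 8] to prove Sumner's theorem. Applied to the spare vertices, it gives in particular a second proof of Theorem 1.1.

*Proof of Theorem 4.1.* **The case $r=2$.** Let $Z$ be the non-empty set of vertices $v$ with $\mathbf A\le^F\mathbf B\setminus v$. As before, it suffices to find $v\in Z$ such that $\mathbf B\setminus v$ has no twins. Suppose instead that $\mathbf B\setminus v$ has a pair of twins $e_v$ for each $v\in Z$. By $(**)$ we have $e_v\subseteq Z$.

Let $\tau_w(x)$ record which relations contain $(x)$, which contain $(x,w)$, and which contain $(w,x)$. The two vertices of $e_v$ are twins in $\mathbf B\setminus v$ but not in $\mathbf B$. So they have different values of $\tau_w$ exactly when $w=v$. In particular the pairs $e_v$ are distinct. They form a graph with $|Z|$ edges on $|Z|$ vertices, which must contain a cycle. If $e_v$ lies on this cycle, then $\tau_v$ changes its value exactly once around the cycle. This is impossible.

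**The case $r\ge3$.** Put $d=|B|-|A|$. We may assume $d\ge3$. Call $S\subseteq B$ a *copy* if $\mathbf B[S]\cong\mathbf A$.

Let $S$ be a copy and let $S\subseteq X\subsetneq B$. The F-core of $\mathbf B[X]$ lies between $\mathbf A$ and $\mathbf B$ and is smaller than $\mathbf B$, so it is isomorphic to $\mathbf A$. Hence there is a full mapping $\mathbf B[X]\to\mathbf B[S]$. Its restriction to $S$ is an automorphism. After composing with the inverse of this automorphism, we may assume that the mapping fixes $S$ pointwise.

Such a mapping is unique, since it sends each $x$ to a vertex of $S$ equivalent to $x$ in $\mathbf B[X]$, and $S$ contains no twins. Its value at $x$ is therefore already determined by $S\cup\{x\}$. We obtain a single mapping $f_S:B\to S$ such that, whenever $S\subseteq X\subsetneq B$,

$$f_S\text{ is full on }\mathbf B[X],\quad\text{and}\quad f_S(x)\equiv x\text{ in }\mathbf B[X]\text{ for all }x\in X.$$

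In particular, $f_S$ is full on $\mathbf B\setminus v$ for each of the $d$ vertices $v\notin S$.

We find one more such vertex. Fix a copy $S$ and a vertex $x\notin S$. Put $s=f_S(x)$ and $T=(S\setminus\{s\})\cup\{x\}$. Then $f_S$ maps $\mathbf B[T]$ isomorphically onto $\mathbf B[S]$, so $T$ is a copy. For any $y\in B$, the set $X=S\cup\{x,y\}$ contains $S$ and $T$, and $X\neq B$ because $d\ge3$. In $\mathbf B[X]$ we thus have

$$f_S(y)\equiv y\equiv f_T(y)\equiv f_S(f_T(y)).$$

The first and last vertices lie in $S$, so they are equal. Hence $f_S=f_S\circ f_T$. Since $f_T$ is full on $\mathbf B\setminus s$ and $f_S$ is full on $\mathbf B[T]$, the mapping $f_S$ is full on $\mathbf B\setminus s$.

So $f_S$ is full on $\mathbf B\setminus v$ for $d+1$ different vertices $v$. If $d+1>r$, then every tuple of length at most $r$ avoids one of them, and $f_S$ is full on all of $\mathbf B$. This is impossible, because $\mathbf B$ is an F-core and $f_S$ is not injective. Therefore $d\le r-1$.

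**Sharpness.** We extend the ternary example of [8]. Let $B=\{1,\dots,r\}$, let one relation consist of the single tuple $(1,\dots,r)$, and let all other relations be empty. Changing any coordinate takes this tuple out of the relation, so $\mathbf B$ has no twins. In a non-empty proper induced substructure all relations are empty, so its F-core is a single vertex. Thus $(\mathbf B[\{1\}],\mathbf B)$ is an F-gap whose members differ by $r-1$ vertices. □

For $r\ge3$ the bound is only a necessary condition for a gap. We do not resolve the full characterisation asked for in [8].
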